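\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\title{\textbf{The Exact Supermajority Quota for Multidimensional Single-Crossing Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters choose a scalar policy, differ in $k$ dimensions, and have preferences that are single-crossing in each. For every electorate, we find the smallest quota that guarantees a stable policy. It is one minus the largest share $p$ for which there are two groups of types such that each member of the first has at least $p$ of the electorate above it in the second, and each member of the second has at least $p$ below it in the first. In two dimensions, one representative type does as well as any two groups. With three or more independent or positively associated dimensions, the representative-voter quota $1-2^{-k}$ of Gans (2026) is never optimal. Under independence the optimal quota is $1-(c+o(1))(2/\pi)^k/\sqrt{k}$, with an explicit constant $c\approx1.54$, and an upward shift in the electorate can lower a unique stable policy exactly when the quota is smaller. Positive association gives the same exponential rate.
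\end{abstract}

\section{Introduction}\label{sec:intro}

Stability under single-crossing preferences is usually proved by finding a representative voter. If types lie on a line, every majority includes the median, so majority rule cannot cycle \citep{Roberts1977,Rothstein1991,GansSmart1996}. \citet[Theorem~1]{Gans2026} carries the argument to $k$ dimensions. If at least a share $p$ of voters lie below some type in every dimension, and at least $p$ lie above it, then that type agrees with every defeat carried by more than $1-p$ of the vote. With independent or positively associated dimensions, the quota $1-2^{-k}$ therefore guarantees a stable policy.

A stable policy can exist, however, without any voter being representative. Suppose voters have three binary traits and all eight combinations are equally common. No type has more than a quarter of the electorate on each side, so a representative voter requires a quota of three-quarters. Now divide the electorate into those with at most one trait and those with at least two. Each member of the first group lies below at least three of the types in the second, and each member of the second lies above at least three in the first. We show that this is enough to rule out cycles at five-eighths, and that no smaller quota does so.

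This paper determines the quota needed for stability in every electorate. The answer is one minus a statistic that we call \emph{paired depth}, which replaces the representative type with a pair of groups (Theorem~\ref{thm:exact}). No restriction on dependence, atoms or support is needed. In two dimensions paired depth equals the depth of the deepest type, so the representative-voter quota is exact in each electorate, and not only in the worst one (Corollary~\ref{cor:basic}).

From three dimensions on, the two quotas separate. Let $q^*(k)$ be the smallest quota that works for all independent electorates. The closest results are those of \citet{Gans2026}, who proves that $q^*(2)=3/4$, that $0.807604\le q^*(3)\le0.875$, and that
\[
2^{-k}\le 1-q^*(k)\le e^{-k/e+o(k)},
\]
and asks for the value when $k\ge3$. Neither exponential rate is the true one. Theorem~\ref{thm:indep} gives
\[
1-q^*(k)\sim c\,\frac{(2/\pi)^k}{\sqrt k},\qquad c\approx1.54,
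\]
and places $q^*(3)$ between $0.86$ and $0.864$. For positively associated electorates, $1-2^{-k}$ can be lowered in every dimension $k\ge3$, and the worst-case rate is again $2/\pi$ (Theorem~\ref{thm:assoc}). Gans also asks at which quotas in $[3/4,1-2^{-k})$ an upward shift in the electorate can lower a unique stable policy. For independent electorates, these are exactly the quotas below $q^*(k)$ (Theorem~\ref{thm:shift}).

The paper draws on three literatures. The first finds thresholds for core existence, on unrestricted domains \citep{FerejohnGrether1974,Nakamura1979} and on spatial ones \citep{Greenberg1979,CaplinNalebuff1991}. Our cycles build on the bridge constructions of \citet[Lemma~S.1]{Gans2026}, which join runs of defeats through unions and intersections of coalitions. The new ingredient is a step that can be nested to any depth. The second is graph theory. Paired depth is a weighted version of degeneracy \citep{LickWhite1970,MatulaBeck1983}, applied to the bipartite graph that joins each type to the types above it. For independent types this graph is a tensor power, and $2/\pi$ is the norm of the Volterra operator. Dense parts of tensor powers are known to recover the spectral radius up to subexponential factors \citep{LiLinLiuZhang2026,Zhao2026}. The factor $c/\sqrt k$ needs a finer argument. The third concerns association \citep{EsaryProschanWalkup1967} and its relation to the supermodular order \citep{ChristofidesVaggelatou2004}.

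Section~\ref{sec:model} defines paired depth, and Section~\ref{sec:exact} shows that it gives the exact quota. Section~\ref{sec:indep} evaluates it for independent types, Section~\ref{sec:assoc} treats association and comparative statics, and Section~\ref{sec:conclusion} records what remains open. Proofs are in Appendix~\ref{app}.

\section{Model and Paired Depth}\label{sec:model}

The model is that of \citet{Gans2026}. Policies form a menu $X\subseteq\R$. Types lie in $\Theta=\prod_{d=1}^k\Theta_d$, where each $\Theta_d\subseteq\R$ is closed, and are ordered coordinatewise.\footnote{Theorem~\ref{thm:exact}, Lemmas~\ref{lem:turn} and~\ref{lem:routes}, and Corollary~\ref{cor:basic}(ii) hold with the same proofs for any Borel $\Theta\subseteq\R^k$. We also apply them on $(0,1)^k$.} An electorate is a Borel probability measure $\mu$ on $\Theta$. Each type has a complete and transitive preference $\succeq_\theta$, and the set of types holding any given pairwise preference is Borel. The profile is \emph{coordinate-wise single-crossing} (CW-SCP) if, for all $y>x$, both $\{\theta:y\succ_\theta x\}$ and $\{\theta:y\succeq_\theta x\}$ are upper sets. Reversing the orders on policies and types together preserves this property, and we use that symmetry freely.

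At quota $q\in[0,1)$, policy $y$ \emph{defeats} $x$ if $\mu(y\succ x)>q$. The undefeated, or \emph{stable}, policies form the core $C_{>q}(X,\mu)$. Write $O^-(t)\triangleq\{\theta:\theta\le t\}$ and $O^+(t)\triangleq\{\theta:\theta\ge t\}$. The half-region depth of $t$ is $h_\mu(t)\triangleq\min\{\mu(O^-(t)),\mu(O^+(t))\}$ \citep{LopezPintadoRomo2011}.

\begin{definition}
A \emph{pair} consists of two nonempty Borel sets $A,B\subseteq\Theta$, which may overlap. Its depth is
\[
h_\mu(A,B)\triangleq\min\Big\{\inf_{a\in A}\mu\big(B\cap O^+(a)\big),\ \inf_{b\in B}\mu\big(A\cap O^-(b)\big)\Big\}.
\]
The \emph{paired depth} of the electorate is $D(\mu)\triangleq\sup_{A,B}h_\mu(A,B)$.
\end{definition}

\noindent The pair $(O^-(t),O^+(t))$ has depth $h_\mu(t)$, so $D(\mu)\ge\sup_th_\mu(t)$. A general pair need not have any type lying between its two groups. Removing a null set from $\Theta$ does not change $D$. Let $\delta_k\triangleq D(\operatorname{Unif}[0,1]^k)$, and let $Q_\mu:(0,1)^k\to\Theta$ be the vector of marginal quantile functions of $\mu$.

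\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $A,B$ are Borel and $\mu(A)+\mu(B)>0$, then
\[
D(\mu)\ge\frac{(\mu\otimes\mu)\{(a,b)\in A\times B:a\le b\}}{\mu(A)+\mu(B)}.
\]
\item For nonempty Borel $S\subseteq[0,1]^k$, put $\deg_S(x)\triangleq\vol\{y\in S:x+y\le\one\}$. Then $\delta_k=\sup_S\inf_{x\in S}\deg_S(x)$.
\item Every $\mu$ is the image under $Q_\mu$ of a distribution $\nu$ on $(0,1)^k$ with uniform marginals. One can take $\nu$ uniform if $\mu$ is independent, and positively associated if $\mu$ is.
\end{enumerate}
\end{lemma}

\noindent Here $\mu$ is \emph{positively associated} if any two bounded nondecreasing Borel functions have nonnegative covariance. In that case an intersection of upper sets, or of lower sets, has at least the product of their measures.

\section{The Exact Quota and Two-Dimensional Representation}\label{sec:exact}

\begin{theorem}\label{thm:exact}
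For any electorate $\mu$ and any $q\in[0,1)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $q\ge1-D(\mu)$;
\item some pair has $h_\mu(A,B)\ge1-q$;
\item $C_{>q}(X,\mu)\ne\emptyset$ for every nonempty finite $X$ and every CW-SCP profile;
\item defeat is acyclic for every $X$ and every CW-SCP profile.
\end{enumerate}
When they fail, the core is empty for some finite menu and some CW-SCP profile of strict preferences.
\end{theorem}

\noindent Theorem~\ref{thm:exact} says that a deep pair is the only way in which the distribution of types can guarantee stability. To see why a pair suffices, consider an upward defeat. Fewer than $1-q$ of the voters fail to support it, so each member of $B$ has a supporter below it in $A$. Given a pair, write $y\rhd x$ in the following two cases:
\[
\begin{array}{ll}
y>x, & \text{and for each $b\in B$ some $a\in A\cap O^-(b)$ has $y\succ_ax$};\\[2pt]
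y<x, & \text{and for each $a\in A$ some $b\in B\cap O^+(a)$ has $y\succ_bx$}.
\end{array}
\]
This relation is transitive wherever a sequence of policies changes direction, and that is all stability requires.

\begin{lemma}\label{lem:turn}
Suppose $h_\mu(A,B)\ge1-q$ and the profile is CW-SCP.
\begin{enumerate}
\item If $y$ defeats $x$, then $y\rhd x$.
\item If $z\rhd y\rhd x$, and $y$ is above both $x$ and $z$ or below both, then $z\ne x$ and $z\rhd x$.
\item On a nonempty finite menu, the smallest policy $s$ such that no $y>s$ has $y\rhd s$ is stable.
\end{enumerate}
\end{lemma}

For the converse, define an \emph{ascending route} to be a finite menu with a strict CW-SCP profile and a listing $x_0,\dots,x_n$ of all its policies ($n\ge1$), where $x_0$ is the smallest, $x_n$ is the largest, and each $x_{i+1}$ defeats $x_i$. Individual steps may go in either direction. A \emph{descending route} runs from the largest policy to the smallest. The \emph{opposition} to a route is $\{\theta:x_0\succ_\theta x_n\}$. If the opposition is all of $\Theta$, then $x_0$ defeats $x_n$ and the core is empty.

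\begin{lemma}\label{lem:routes}
The following statements and their mirror images hold.
\begin{enumerate}
\item If $U_1$ and $U_2$ are oppositions to descending routes, so is $U_1\cup U_2$.
\item If $U$ is the opposition to a descending route and $L$ is a Borel lower set with $\mu(L\setminus U)<1-q$, then $L$ is the opposition to an ascending route.
\end{enumerate}
\end{lemma}

\noindent In other words, voters who can be overruled on the way down no longer count in resisting a move up. Alternating the two directions overrules more and more types. Either everyone is eventually overruled, or the types that remain form a deep pair.

\begin{corollary}\label{cor:basic}
\leavevmode
\begin{enumerate}
\item If $k=2$, then $D(\mu)=\sup_th_\mu(t)$ for every $\mu$.
\item If $\mu'$ is the image of $\mu$ under a nondecreasing Borel map, then $D(\mu')\ge D(\mu)$. Hence $q^*(k)=1-\delta_k$.
\item If $\mu_M$ is uniform on $\{1,\dots,M\}^k$, then $0\le D(\mu_M)-\delta_k\le k/M$.
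\end{enumerate}
\end{corollary}

\noindent Part~(i) recovers $q^*(2)=3/4$. Part~(iii) makes $q^*(k)$ computable to any accuracy. On a finite type space, start from $A=B=\Theta$ and repeatedly delete members that violate the requirement for depth $p$. No member of a pair of depth at least $p$ is ever deleted, so the groups end up nonempty exactly when $D\ge p$.

\section{Independent Types in Higher Dimensions}\label{sec:indep}

On the uniform cube no type is deeper than $2^{-k}$, because $\prod_dt_d(1-t_d)\le4^{-k}$. Pairs are exponentially deeper. Define $\sigma>0$ by
\begin{equation}\label{eq:sigma}
\ln\sigma^2\triangleq\frac1{2\pi}\int_0^{2\pi}\ln\Bigg(\sum_{n=1}^\infty\frac{1}{n(n+1)\,\big|2n+1-(-1)^ne^{i\omega}\big|^2}\Bigg)\dd\omega .
\end{equation}
Numerically, $\sigma^2\approx0.0671$ and $c\triangleq(2\pi\sigma^2)^{-1/2}\approx1.54$.

\begin{theorem}\label{thm:indep}
\leavevmode
\begin{enumerate}
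\item For every $k\ge2$, $1-q^*(k)\le(2/\pi)^k$. As $k\to\infty$,
\[
1-q^*(k)=\frac{1+o(1)}{\sigma\sqrt{2\pi k}}\left(\frac2\pi\right)^k.
\]
\item In three dimensions, $0.86\le q^*(3)\le1-\frac1{3\sqrt6}<0.864$.
\end{enumerate}
\end{theorem}

\noindent Intuitively, the best lower group is roughly the set of types on which $\prod_d\cos(\pi\theta_d/2)$ exceeds a cutoff, and the upper group is its reflection. The cosine is the leading eigenfunction of the one-dimensional comparison, with eigenvalue $2/\pi$. The members of least depth lie at the cutoff, and most of their partners lie near the cutoff too. The factor $1/(\sigma\sqrt{2\pi k})$ is the cost per step of staying there, and $\sigma^2$ is the corresponding one-step prediction error.

Part~(ii) answers a further question of \citet{Gans2026}, namely whether any cycle surpasses his ceiling for single-bridge cycles. At $k=3$ that ceiling is about $0.8512$, so some cycle does.

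\section{Positive Association and Stochastic Dominance}\label{sec:assoc}

By Corollary~\ref{cor:basic}(ii), the quota $q^*(k)$ also suffices whenever types are nondecreasing functions of $k$ independent factors. General positively associated electorates need a separate argument.

\begin{theorem}\label{thm:assoc}
There is a sequence $\varepsilon_k=(2/\pi)^{k+o(k)}$ such that every positively associated electorate in $k$ dimensions satisfies
\begin{enumerate}
\item $D(\mu)\ge\varepsilon_k$; and
\item $D(\mu)\ge1.016^{\lfloor k/3\rfloor}\,2^{-k}$.
\end{enumerate}
\end{theorem}

\noindent Since independent electorates are positively associated, the rate in part~(i) is optimal. Part~(ii) shows that $1-2^{-k}$ is not the exact quota for this class in any dimension above two.

The pairs behind $q^*(k)$ and $\varepsilon_k$ can be fixed in quantile space, so they rise with the electorate as a median does. Say that $\mu'$ \emph{marginally dominates} $\mu$ if $Q_{\mu'}\ge Q_\mu$. Multivariate first-order stochastic dominance implies this, and the two notions coincide for independent electorates.

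\begin{theorem}\label{thm:shift}
Let $k\ge2$ and $q\in[1/2,1)$.
\begin{enumerate}
\item If $q\ge q^*(k)$, then for every nonempty finite menu and CW-SCP profile there is a selection $s(\mu)\in C_{>q}(X,\mu)$, defined on all independent electorates, that is nondecreasing under marginal dominance. If $q\ge1-\varepsilon_k$, there is such a selection on all positively associated electorates.
\item If $q<q^*(k)$, there are a finite menu, a strict CW-SCP profile and two independent electorates, differing only by an upward shift in one marginal, such that both cores are singletons and the shift strictly lowers the stable policy.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm:shift} says that, with independent types, existence and monotone comparative statics have the same threshold in every dimension.

\section{Concluding Remarks}\label{sec:conclusion}

Half-region depth gives the exact quota for protecting a named voter, and paired depth gives the exact quota for having a stable policy. The best quotas of the two kinds agree in two dimensions. With many independent dimensions, their distances from unanimity differ by a factor of order $(4/\pi)^k/\sqrt k$.

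Three questions remain. Our formula for $q^*(k)$ at a fixed $k\ge3$ is variational, and we have no closed form. Under positive association we determine the exponential rate, but not whether independence is exactly the worst case. Finally, our cycles use long menus and the full ordinal definition of single-crossing. The sufficient quotas apply to utilities with increasing differences, but we have not shown that they are necessary for that narrower class.

\appendix
\section{Appendix: Proofs}\label{app}

\subsection*{Proof of Lemma \ref{lem:basic}}
\begin{proof}
For (i), write $e(A,B)$ for the numerator and take $p>0$ below the ratio, so that the surplus $e(A,B)-p\mu(A)-p\mu(B)$ is positive. Alternately delete from $A$ all $a$ with $\mu(B\cap O^+(a))<p$, and from $B$ all $b$ with $\mu(A\cap O^-(b))<p$. By Fubini's theorem the sets stay Borel and the surplus does not fall. By continuity from above, the decreasing limits have positive surplus, so they are nonempty, and they form a pair of depth at least $p$.

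For (ii), the pair $(S,\one-S)$ has depth $\inf_S\deg_S$. Conversely, a pair of depth $p$ gives $\deg_S\ge p$ on $S=A\cup(\one-B)$.

For (iii), let $F_d$ be the marginal distribution functions and let $V_d$ be independent uniform variables, independent of $\theta\sim\mu$. The distributional transforms $u_d=(1-V_d)F_d(\theta_d-)+V_dF_d(\theta_d)$ are uniform and satisfy $Q_\mu(u)=\theta$ almost surely \citep{Ruschendorf2009}. They are independent if the $\theta_d$ are. They are also nondecreasing in $(\theta,V)$, and association is preserved by adjoining independent variables and by nondecreasing maps \citep{EsaryProschanWalkup1967}.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:turn}}
\begin{proof}
For (i), the types that do not strictly prefer $y$ have measure below $1-q$. They therefore cannot cover $A\cap O^-(b)$ for any $b\in B$, or $B\cap O^+(a)$ for any $a\in A$.

For (ii), single-crossing implies that all of $B$ strictly supports an upward $\rhd$-step, and all of $A$ strictly supports a downward one. One of the two given steps is upward and the other is downward. For each $b\in B$, some $a\in A\cap O^-(b)$ supports the upward step. That type also supports the downward step, so $z\succ_ax$. In particular $z\neq x$, and $z\rhd x$ if $z>x$. Likewise, for each $a\in A$, some $b\in B\cap O^+(a)$ supports both steps, so $z\rhd x$ if $z<x$.

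For (iii), $s$ exists because the largest policy qualifies. By (i), it is enough to exclude $z\rhd s$ with $z<s$. Take the largest such $z$. Minimality of $s$ gives $z'>z$ with $z'\rhd z$, and (ii) gives $z'\ne s$ and $z'\rhd s$. Then $z'>s$ contradicts the definition of $s$, and $z'<s$ contradicts the choice of $z$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:routes}}
\begin{proof}
\emph{Step 1 (Part (i): Joining two routes).}
Translate the menus $X_1,X_2$ so that $m\triangleq\max X_1=\min X_2$. For a type $\theta$, let $X_i^+$ and $X_i^-$ be the policies of $X_i$ that it ranks above and below $m$. Give $\theta$ the ranking
\begin{equation}\label{eq:join}
X_2^+\succ X_1^+\succ m\succ X_2^-\succ X_1^-,
\end{equation}
with the original order inside each block. This extends both original rankings. For $x<m<y$, we have $y\succ_\theta x$ exactly when $y\succ_\theta m$ or $m\succ_\theta x$. This is a union of Borel upper sets, so the profile is CW-SCP. Following the route through $X_2$ and then the route through $X_1$ gives a descending route. Taking $x=\min X_1$ and $y=\max X_2$ shows that its opposition is $U_1\cup U_2$.

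\emph{Step 2 (Part (ii): Reversing direction).}
Join two copies of the given route as in Step~1. Add a new smallest policy $\underline x$ and a new largest policy $\overline x$. Types outside $L$ extend \eqref{eq:join} by ranking $\overline x$ first and $\underline x$ last. Types in $L$ rank
\[
X_2^+\succ\underline x\succ X_1^+\succ m\succ X_2^-\succ\overline x\succ X_1^-.
\]
In each new comparison, the higher policy is preferred by the following set of types:
\[
\begin{array}{ll}
y\in X_2\setminus\{m\}\text{ against }\underline x: & L^c\cup\{\theta:y\succ_\theta m\},\\
\overline x\text{ against }x\in X_1\setminus\{m\}: & L^c\cup\{\theta:m\succ_\theta x\},\\
\text{every other new comparison}: & L^c.
\end{array}
\]
All are Borel upper sets, so the profile is CW-SCP. Move from $\underline x$ to $\max X_2$, follow the joined route down to $\min X_1$, and move to $\overline x$. The first and last steps are each supported by $L^c\cup U$, whose measure is $1-\mu(L\setminus U)>q$. This is an ascending route with opposition $L$.
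\end{proof}

\subsection*{Proof of Theorem \ref{thm:exact}}
\begin{proof}
\emph{Step 1 (Sufficiency).}
Statements (c) and (d) are equivalent, since a cycle is a finite menu with an empty core and any such menu contains a cycle. Lemma~\ref{lem:turn}(iii) gives (b)$\Rightarrow$(c), and (b)$\Rightarrow$(a) is immediate. Under (a), a cycle at $q$ would also be a cycle at some $q'\in(q,1)$, where (b) holds. So (a)$\Rightarrow$(d).

\emph{Step 2 (Necessity).}
Assume (c), if only for strict preferences; we prove (b). Let $\mathcal L$ and $\mathcal U$ be the families of relatively open subsets of $\Theta$ that are oppositions to ascending and to descending routes. Both contain $\emptyset$, through a single unanimous step, and both are closed under finite unions by Lemma~\ref{lem:routes}(i). Define the closed sets
\[
A\triangleq\Theta\setminus\bigcup\mathcal U,\qquad B\triangleq\Theta\setminus\bigcup\mathcal L .
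\]
Since $\Theta$ is second countable, there are $U_n\in\mathcal U$ increasing to $\Theta\setminus A$. If $L$ is an open lower set with $\mu(L\cap A)<1-q$, then $\mu(L\setminus U_n)<1-q$ for large $n$, so $L\in\mathcal L$ by Lemma~\ref{lem:routes}(ii). Thus
\begin{equation}\label{eq:closure}
\mu(L\cap A)\ge1-q\quad\text{for every open lower set }L\notin\mathcal L.
\end{equation}
By (c), $\Theta\notin\mathcal L$, so $A\ne\emptyset$. For $b\in B$ and $\epsilon>0$, the open lower set $\{\theta:\theta_d<b_d+\epsilon\text{ for all }d\}$ contains $b$ and so is not in $\mathcal L$. Letting $\epsilon\downarrow0$ in \eqref{eq:closure} gives $\mu(A\cap O^-(b))\ge1-q$. Symmetrically, $B\neq\emptyset$ and $\mu(B\cap O^+(a))\ge1-q$ for all $a\in A$.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:basic}}
\begin{proof}
For (i), let $(A,B)$ have depth $p>0$ and fix $\epsilon>0$. Choose $a\in A$ with $\mu(A\cap\{\theta_1>a_1\})<\epsilon$. Let $t_2$ be the infimum of $b_2$ over $b\in B\cap O^+(a)$, and put $t=(a_1,t_2)\in\Theta$. Then $O^+(t)\supseteq B\cap O^+(a)$ has measure at least $p$. Every $b\in B$ has $\mu(A\cap\{\theta_2\le b_2\})\ge p$, so $\mu(A\cap\{\theta_2\le t_2\})\ge p$ and $\mu(O^-(t))\ge p-\epsilon$.

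For (ii), a CW-SCP profile pulls back along the map to a CW-SCP profile with the same vote shares. So statement (c) of Theorem~\ref{thm:exact} for $\mu$ implies it for $\mu'$. Lemma~\ref{lem:basic}(iii) then shows that the uniform cube has the least paired depth among independent electorates.

For (iii), apply (ii) to $u\mapsto(\lceil Mu_d\rceil)_d$ on $(0,1)^k$. Conversely, take the preimage of a pair on the grid. A point loses only partners that share one of its $k$ grid coordinates, and these have volume at most $k/M$.
\end{proof}

\subsection*{Proofs for Section \ref{sec:indep}}
Theorem~\ref{thm:indep} rests on a Markov chain and a local limit theorem. Put $\lambda\triangleq2/\pi$ and $f(t)\triangleq\cos(\pi t/2)$. Then $f(t)\ge1-t$ and $\int_0^{1-t}f=\lambda f(t)$. Hence
\[
K(t,\mathrm{d}s)\triangleq\frac{f(s)}{\lambda f(t)}\one\{s+t\le1\}\dd s
\]
is a Markov kernel on $[0,1)$, reversible with respect to $\varpi(\mathrm{d}t)\triangleq2f(t)^2\dd t$. Let $(T_j)$ be the chain and let $\ell\triangleq\ln f-\int\ln f\dd\varpi$. Write $C_n(t)$ for the covariance matrix of $(\ell(T_1),\dots,\ell(T_n))$ given $T_0=t$, and $\Gamma_n=(\gamma_{|i-j|})$ for its covariance matrix when $T_0\sim\varpi$. Let $\varphi(\cdot\,;\Sigma)$ be the centred Gaussian density with covariance $\Sigma$, and put $\alpha_n\triangleq\varphi(0;\Gamma_n)$. Positive constants $c_0$ and $C$ may change from line to line, and matrix inequalities are in the semidefinite order.

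\begin{lemma}\label{lem:chain}
The following hold with constants independent of $n$ and $t$.
\begin{enumerate}
\item $\alpha_{n+1}/\alpha_n\to(2\pi\sigma^2)^{-1/2}$.
\item $K|\ell|^3\le C$ and $|K^j\ell|\le C3^{-j}$ for $j\ge1$. Also $|C_n(t)_{ij}-\gamma_{j-i}|\le C3^{-j}$ for $1\le i\le j\le n$.
\item $C_n(t)\ge c_0I$ for $t\le3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the functions $e_n(t)=\cos((2n+1)\pi t/2)/f(t)$, $n\ge0$, form an orthonormal basis of $L^2(\varpi)$. Direct integration gives $Ke_n=\rho_ne_n$ with $\rho_n=(-1)^n/(2n+1)$. The Fourier series $\ln f(t)=-\ln2+\sum_{m\ge1}(-1)^{m+1}\cos(m\pi t)/m$ gives, for $n\ge1$,
\[
\int\ell e_n\dd\varpi=\int_0^1\ln f(t)\,\big[\cos n\pi t+\cos(n+1)\pi t\big]\dd t=\frac{(-1)^{n+1}}{2n(n+1)}.
\]
So $\gamma_j=\sum_{n\ge1}\rho_n^j/(2n(n+1))^2$. Since $\sum_{j\in\mathbb Z}\rho^{|j|}e^{ij\omega}=(1-\rho^2)/|1-\rho e^{i\omega}|^2$, the symbol $\sum_j\gamma_{|j|}e^{ij\omega}$ is the sum inside \eqref{eq:sigma}. Szeg\H{o}'s theorem says that, for a positive continuous symbol, $\det\Gamma_{n+1}/\det\Gamma_n$ tends to its geometric mean \citep{GrenanderSzego1958}. Here that mean is $\sigma^2$.

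For (ii), $K(t,\cdot)$ is $K(0,\cdot)$ conditioned on $[0,1-t]$, and $|\ln f|$ is increasing with finite moments. This bounds $K|\ell|^3$, and hence $K\ell$. The density of $K^2(t,\cdot)$ with respect to $\varpi$ is $\min(1-t,1-s)/(2\lambda^2f(t)f(s))$, whose squared $L^2(\varpi)$ norm is at most $1/(2\lambda^4)$. As $|\rho_n|\le1/3$ for $n\ge1$,
\begin{equation}\label{eq:mix}
\Big|K^ig(t)-\int g\dd\varpi\Big|\le C3^{-i}\|g\|_{L^2(\varpi)}\qquad(i\ge2).
\end{equation}
Taking $g=\ell$ bounds $K^j\ell$. Now let $g=\ell K^{j-i}\ell$, which has norm at most $C3^{i-j}$ and integral $\gamma_{j-i}$. Then $C_n(t)_{ij}=K^ig(t)-K^i\ell(t)K^j\ell(t)$, and \eqref{eq:mix} gives the claim for $i\ge2$. For $i=1$, both of these terms and $\gamma_{j-1}$ are $O(3^{-j})$.

For (iii), condition on all states with even index. The odd states are then independent, and $T_j$ is uniform on $[0,1-\max(T_{j-1},T_{j+1})]$. From any state, the next is at most $3/4$ with probability at least $3/4$. So with probability at least $9/16$ this interval has length at least $1/4$, and then $\ell(T_j)$ has conditional variance at least $c_0$. Hence $v^\top C_n(t)v\ge c_0\sum_{j\text{ odd}}v_j^2$. Exchange odd and even, and average the two bounds.
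\end{proof}

The next lemma is a variant of the local limit theorem of \citet{Stone1965}. We prove the form we need by the usual Fourier method \citep[Chapter~10]{Breiman1968}.

\begin{lemma}\label{lem:llt}
Fix $r\ge1$, $s\ge0$ and $\beta>0$. For each $k$, let $(V_k,\sqrt kW_k)\in\R^r\times\R^s$ be a nonrandom vector plus a sum of $k$ independent vectors $(\xi_{kd},\zeta_{kd})$ with uniformly bounded third absolute moments. Suppose that, for at least $k/2$ indices $d$, the law of $\xi_{kd}$ dominates a fixed positive multiple of Lebesgue measure on a fixed ball. Let $(G_k,H_k)$ be Gaussian with the mean and covariance of $(V_k/\sqrt k,W_k)$, and let $g_k$ be the density of $G_k$. Then $g_k$ is uniformly bounded, and for any nonnegative, uniformly bounded, uniformly Lipschitz functions $\chi_{ki}$ on $\R^s$,
\[
k^{r/2}\,\E\prod_{i=1}^re^{-\beta V_{ki}}\one\{e^{-V_{ki}}\le\chi_{ki}(W_k)\}
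=\frac{g_k(0)}{\beta^r}\,\E\Big[\prod_{i=1}^r\chi_{ki}(H_k)^\beta\Bigm|G_k=0\Big]+o(1).
\]
\end{lemma}

\begin{proof}
The domination hypothesis gives $\operatorname{Cov}G_k\ge c_0I$, so $g_k$ is bounded. By translating the $\chi_{ki}$, assume $\E W_k=0$. It suffices to treat subsequences along which the covariances converge, the $\chi_{ki}$ converge locally uniformly, and $\E G_k$ either converges or tends to infinity in norm. The measures $g_k(0)\Pr(H_k\in\cdot\mid G_k=0)$ then converge weakly to a finite measure $\tau$, which is zero in the last case.

Fix $\omega\in\R^s$ and $R>0$. For the $k/2$ distinguished indices and large $k$,
\[
\big|\E\exp(it\cdot\xi_{kd}+i\omega\cdot\zeta_{kd}/\sqrt k)\big|\le1-c_0|t|^2+C/k\qquad(|t|\le R).
\]
Near $t=0$ this follows from Taylor's theorem, because the variance of $t\cdot\xi_{kd}+\omega\cdot\zeta_{kd}/\sqrt k$ is at least $c_0|t|^2-C/k$. Away from $0$, domination keeps $|\E e^{it\cdot\xi_{kd}}|$ uniformly below one, and $\zeta_{kd}$ changes it by $O(k^{-1/2})$. The product over all $d$ is therefore at most $Ce^{-c_0k|t|^2}$.

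Let $\psi$ be continuous and integrable with compactly supported Fourier transform $\hat\psi$. By inversion,
\[
k^{r/2}\,\E\big[\psi(V_k)e^{i\omega\cdot W_k}\big]=(2\pi)^{-r}\int\hat\psi(t/\sqrt k)\,\E e^{it\cdot V_k/\sqrt k+i\omega\cdot W_k}\dd t.
\]
By Lyapunov's central limit theorem and dominated convergence, the integrand may be replaced by $\hat\psi(0)\E e^{it\cdot G_k+i\omega\cdot H_k}$ with error $o(1)$. The expression thus tends to $\int\psi\cdot\int e^{i\omega\cdot z}\tau(\mathrm{d}z)$. Apply this to $\psi(u)=\psi_0(u)e^{iv\cdot u}$ for $v\in\R^r$, where
\[
\psi_0(u)=\prod_i\Big[\frac{\sin^2u_i}{u_i^2}+\frac{\sin^2(u_i-1)}{(u_i-1)^2}\Big]\ge c_0\prod_i\frac1{1+u_i^2}.
\]
L\'evy's continuity theorem shows that $k^{r/2}\psi_0(u)\Pr(V_k\in\mathrm{d}u,W_k\in\mathrm{d}z)$ converges weakly to $\psi_0(u)\dd u\,\tau(\mathrm{d}z)$.

The functions $\psi_0(u)^{-1}\prod_ie^{-\beta u_i}\one\{e^{-u_i}\le\chi_{ki}(z)\}$ are uniformly bounded. They converge locally uniformly off the graphs $e^{-u_i}=\lim_k\chi_{ki}(z)$, which are null for the limit measure. Their integrals therefore converge, and the identity $\int e^{-\beta u}\one\{e^{-u}\le\chi\}\dd u=\chi^\beta/\beta$ gives the result.
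\end{proof}

\subsection*{Proof of Theorem \ref{thm:indep}}
\begin{proof}
We estimate $\delta_k=1-q^*(k)$ through Lemma~\ref{lem:basic}(ii). Put $\Lambda(x)\triangleq\sum_d\ell(x_d)$. If $Y$ has independent coordinates $Y_d\sim K(x_d,\cdot)$, then
\begin{equation}\label{eq:degree}
\deg_S(x)=\lambda^k\,\E\big[e^{\Lambda(x)-\Lambda(Y)}\one_S(Y)\big].
\end{equation}

\emph{Step 1 (The bound for every $k$).}
Suppose $\deg_S\ge p>0$ on $S$. Then $\prod_df(x_d)\ge\prod_d(1-x_d)\ge p$ on $S$, so $\Lambda_0\triangleq\inf_S\Lambda$ is finite. By \eqref{eq:degree}, $p\le\lambda^ke^{\Lambda(x)-\Lambda_0}$ on $S$. Hence $p\le\lambda^k$.

\emph{Step 2 (The asymptotic upper bound).}
Fix $\kappa>0$. Suppose that, along a sequence $k\to\infty$, there are nonempty sets $S=S_k$ on which $\deg_S\ge\kappa\lambda^k/\sqrt k$. For large $k$, every $x\in S$ has $\prod_d(1-x_d)\ge2^{-k}$, so at least half its coordinates are at most $3/4$. With $\Lambda_0=\inf_S\Lambda$, define
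\[
m_n(x)\triangleq\frac1{\sqrt k}\Big(\sum_dK^j\ell(x_d)-\Lambda_0\Big)_{j=1}^n,\qquad
\Sigma_n(x)\triangleq\frac1k\sum_dC_n(x_d).
\]
By Lemma~\ref{lem:chain}(iii), $\Sigma_n\ge c_0I$ on $S$. There put $w_n(x)\triangleq\varphi(m_n(x);\Sigma_n(x))$, with $w_0=1$. We claim that, for each fixed $n$,
\begin{equation}\label{eq:induct}
\kappa^ne^{\Lambda_0-\Lambda(x)}\le w_n(x)+o(1)\quad\text{uniformly on }S.
\end{equation}

The case $n=0$ is immediate. Assume the claim for $n$, fix $\epsilon>0$, and take any sequence of points $x\in S_k$, with $Y$ as in \eqref{eq:degree}. Let $\bar\Sigma\triangleq\E\Sigma_n(Y)\ge c_0I$ and $\chi\triangleq\varphi(\cdot\,;\bar\Sigma)+\epsilon$. The matrix $\Sigma_n(Y)$ is an average of bounded independent matrices, so it is farther than any fixed distance from $\bar\Sigma$ with probability $O(1/k)$. On $\Sigma\ge c_0I$, the density $\varphi(z;\Sigma)$ is Lipschitz in $(z,\Sigma)$. So for large $k$, outside an event of probability $O(1/k)$,
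\[
Y\in S\implies e^{\Lambda_0-\Lambda(Y)}\le\kappa^{-n}\chi(m_n(Y)).
\]
On the exceptional event, $e^{\Lambda_0-\Lambda(Y)}\one_S(Y)\le1$.

Apply Lemma~\ref{lem:llt} with $r=\beta=1$, $V_k=\Lambda(Y)-\Lambda_0$ and $W_k=m_n(Y)$. The moment condition follows from Lemma~\ref{lem:chain}(ii). Domination holds whenever $x_d\le3/4$, since $Y_d$ then has density at least $f(1/4)$ on $[0,1/4]$. Together with \eqref{eq:degree}, the lemma gives
\[
\kappa^{n+1}e^{\Lambda_0-\Lambda(x)}\le\kappa^n\sqrt k\,\E\big[e^{\Lambda_0-\Lambda(Y)}\one_S(Y)\big]\le g_k(0)\,\E\big[\varphi(H_k;\bar\Sigma)\mid G_k=0\big]+C\epsilon+o(1).
\]
The first term on the right is the density at zero of $(G_k,H_k+N)$, where $N$ is an independent centred Gaussian vector with covariance $\bar\Sigma$. This vector has mean $m_{n+1}(x)$. By the law of total covariance, conditioning on the first step of each chain, its covariance is $\Sigma_{n+1}(x)$. The term therefore equals $w_{n+1}(x)$. As $\epsilon$ and the points $x$ were arbitrary, \eqref{eq:induct} follows.

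Concavity of $\ln\det$ and Lemma~\ref{lem:chain}(ii) give, on $S$,
\[
\ln\det\Gamma_n-\ln\det\Sigma_n\le\operatorname{tr}\big(\Sigma_n^{-1}(\Gamma_n-\Sigma_n)\big)\le C\sum_{i,j\ge1}3^{-\max(i,j)}<\infty.
\]
So $w_n\le C\alpha_n$, with $C$ independent of $n$ and $k$. In \eqref{eq:induct}, take the supremum over $S$ and let $k\to\infty$ to get $\kappa^n\le C\alpha_n$ for every $n$. Lemma~\ref{lem:chain}(i) now gives $\kappa\le(2\pi\sigma^2)^{-1/2}$.

\emph{Step 3 (The asymptotic lower bound).}
Fix $n\ge1$ and define $m_n$ as above, with $0$ in place of $\Lambda_0$. Put
\[
\bar\Sigma\triangleq\int C_n\dd\varpi,\qquad\chi\triangleq\varphi(\cdot\,;\bar\Sigma),\qquad S\triangleq\{x\in[0,1)^k:e^{-\Lambda(x)}\le\chi(m_n(x))\}.
\]
Let $(Z_d,Y_d)$ be independent copies of the stationary pair $(T_0,T_1)$. For a constant $N_k$, the density of $Z$ is $N_ke^{2\Lambda(z)}$, and that of $(Z,Y)$ is $N_k\lambda^{-k}e^{\Lambda(z)+\Lambda(y)}\one\{z+y\le\one\}$. We claim that
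\begin{align*}
N_k\vol(S)&=\E\big[e^{-2\Lambda(Z)}\one_S(Z)\big]=k^{-1/2}\big(\tfrac12\alpha_{2n+1}+o(1)\big),\\
N_k\lambda^{-k}\int_S\deg_S&=\E\big[e^{-\Lambda(Z)-\Lambda(Y)}\one_S(Z)\one_S(Y)\big]=k^{-1}\big(\alpha_{2n+2}+o(1)\big).
\end{align*}

For the first line, use Lemma~\ref{lem:llt} with $r=1$, $\beta=2$, $V_k=\Lambda(Z)$ and $W_k=m_n(Z)$. The quantity $g_k(0)\E[\chi(H_k)^2\mid G_k=0]$ is the density at zero of $(H_k+N',G_k,H_k+N)$, where $N,N'$ are independent centred Gaussians with covariance $\bar\Sigma$. By reversibility, given $T_0$, the past and future of the stationary chain are independent chains started at $T_0$. So this centred vector has, up to reordering, the covariance of $(\ell(T_{-n}),\dots,\ell(T_n))$, and its density at zero is $\alpha_{2n+1}$.

For the second line, take $r=2$, $\beta=1$, $V_k=(\Lambda(Z),\Lambda(Y))$ and $W_k=(m_n(Z),m_n(Y))$. Domination holds because $(T_0,T_1)$ has a positive continuous density on $[0,1/4]^2$. Conditioning on $(T_0,T_1)$ identifies the limit in the same way, now with the covariance of $(\ell(T_{-n}),\dots,\ell(T_{n+1}))$.

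Lemma~\ref{lem:basic}(i), applied to $(S,\one-S)$, yields
\[
\delta_k\ge\frac{\int_S\deg_S}{2\vol(S)}=\frac{\lambda^k}{\sqrt k}\Big(\frac{\alpha_{2n+2}}{\alpha_{2n+1}}+o(1)\Big).
\]
Let $k\to\infty$ and then $n\to\infty$. With Step~2, this proves part~(i).

\emph{Step 4 (Part (ii): $\delta_3\ge1/(3\sqrt6)$).}
Put $a=1/\sqrt6$, $b=1-2a$ and $S=\{x\in[0,1]^3:\sum_d(x_d-a)_+\le b\}$. Each $x\in S$ lies below $a\one+bw$ for some $w\ge0$ with $\sum_dw_d=1$. Its partners include all $y\in S$ with $y_d\le a+b(1-w_d)$ for each $d$. Split these by which coordinates exceed $a$. The volume is $a^3$ if none does, $a^2b(1-w_i)$ if only $i$ does, and $\frac12ab^2(1-w_i^2-w_j^2)$ if exactly $i$ and $j$ do. Since $\sum_dw_d^2\le1$,
\[
\deg_S(x)\ge a^3+2a^2b+\tfrac12ab^2=\tfrac12a-a^3=\frac1{3\sqrt6}.
\]

\emph{Step 5 (Part (ii): $\delta_3\le0.14$).}
Suppose $\deg_S\ge p=0.14$ on a nonempty set $S$. This remains true if $S$ is replaced by the union of its images under coordinate permutations. Write $1-a=\sup_Sx_1$. Then $S\subseteq[0,1-a]^3$, and $a<1/2$ because $p>1/8$. Each $x\in S$ has $(1-a)(1-x_2)(1-x_3)\ge p$. Since $(1-a)(1+a)^2\le32/27$,
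\[
1-\frac{x_2+x_3}2\ge\sqrt{\frac p{1-a}}\ge(1+a)\sqrt{\frac{27p}{32}}\ge0.343(1+a).
\]
So $(x_2,x_3)$ lies in the square $[0,1-a]^2$ with a corner triangle of side $0.686-1.314a$ removed. Any degree $\deg_S(x)$ is at most $1-x_1$ times the remaining area. Letting $x_1\to1-a$ gives
\[
p\le a\big[(1-a)^2-2(0.343-0.657a)^2\big]=0.764702a-1.098596a^2+0.136702a^3.
\]
This cubic is concave on $[0,1/2]$. At $a=0.374$ its value is below $0.1395$ and its slope lies in $(0,0.001)$. It is therefore below $0.14$ on the whole interval, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:assoc}}
\begin{proof}
By Lemma~\ref{lem:basic}(iii) and Corollary~\ref{cor:basic}(ii), it suffices to consider a positively associated $\nu$ on $(0,1)^k$ with uniform marginals. For part~(i) we construct one pair that works for every such $\nu$.

\emph{Step 1 (Comparison with independence).}
If $J$ is positively associated on $\{1,\dots,M\}^k$ and $\Phi$ is supermodular, then $\E\Phi(J)$ is at least its value under independent coordinates with the same marginals \citep{ChristofidesVaggelatou2004}. Indeed,
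\[
\Phi(J)=\Phi(1,J_{-1})+\sum_{j\ge2}\one\{J_1\ge j\}\big[\Phi(j,J_{-1})-\Phi(j-1,J_{-1})\big],
\]
and each bracket is nondecreasing in $J_{-1}$. Replacing $J_1$ by an independent copy thus cannot raise the expectation, and it preserves association. Repeat for each coordinate.

\emph{Step 2 (Part (i): A common pair).}
Fix $M\ge2$. Put $\omega=\pi/(2M-1)$, $v_j=\sin((j-1)\omega)$ and $s_M=1/(2\sin(\omega/2))$. Summing sines gives $\sum_{j=i+1}^Mv_j=s_Mv_{M+1-i}$. Let $(I,I')$ have probabilities $P_{ij}$ proportional to $v_{M+1-i}v_j$ on $1\le i<j\le M$. This law is invariant under $(i,j)\mapsto(M+1-j,M+1-i)$, and $\Pr(I'=j\mid I=i)=v_j/(s_Mv_{M+1-i})$. Since $v_{I'}$ and $v_{M+1-I}$ have the same law, both conditional entropies $H(I'\mid I)$ and $H(I\mid I')$ equal $\ln s_M$.

Choose nonnegative integers $n_{ij}=kP_{ij}+O_M(1)$, for $i<j$, that sum to $k$. Let $r_i$ and $r'_j$ be the row and column sums, and call $\lceil Mu_d\rceil$ the cell of $u_d$. Let $A$ consist of the points that have, for each $i$, at least $r_1+\dots+r_i$ coordinates in cells at most $i$. Let $N_j(u)$ count the coordinates in cells at least $j$, and let $B$ consist of the points with $N_j(u)\ge r'_j+\dots+r'_M$ for each $j$.

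Given $a\in A$, sort its coordinates to assign labels $i_d\ge\lceil Ma_d\rceil$, using label $i$ exactly $r_i$ times. Define
\[
\Phi(u)\triangleq\prod_{d=1}^k\one\{\lceil Mu_d\rceil>i_d\}\prod_{j=1}^M\big(N_j(u)+1-r'_j-\dots-r'_M\big)_+ .
\]
Each factor is a nonnegative, nondecreasing, supermodular function of the cells, so the product is too. Also $\Phi\le(k+1)^M\one_{B\cap O^+(a)}$. Moreover, $\Phi\ge1$ if, for all $i<j$, exactly $n_{ij}$ coordinates with label $i$ lie in cell $j$. Step~1 and Stirling's formula give
\[
\nu\big(B\cap O^+(a)\big)\ge(k+1)^{-M}M^{-k}\frac{\prod_ir_i!}{\prod_{i<j}n_{ij}!}\ge k^{-O_M(1)}\Big(\frac{s_M}M\Big)^k.
\]
The mirror argument bounds $\nu(A\cap O^-(b))$ for $b\in B$. Since $s_M/M\to2/\pi$, letting $M$ grow sufficiently slowly with $k$ gives a pair, independent of $\nu$, of depth at least $\varepsilon_k=(2/\pi)^{k+o(k)}$.

\emph{Step 3 (Part (ii)).}
First let $k=3$ and $a=0.47$. Let $\eta$ be the largest covariance of $\one\{u_i\le t\}$ and $\one\{u_j\le t\}$ over $i\ne j$ and $t\in\{a,1-a\}$.

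Suppose $\eta\le0.007$. Let $A$ consist of the points with all coordinates at most $1-a$ and at least two at most $a$, and let $B=\one-A$. Up to a permutation, each $b\in B$ lies above $(a,1-a,1-a)$. So $A\cap O^-(b)$ contains the intersection of the lower sets $\{u_1\le a\}$ and $\{\max(u_2,u_3)\le1-a,\ \min(u_2,u_3)\le a\}$. By association and inclusion--exclusion, its measure is at least $a[2a(1-a)-a^2-\eta]>0.127$. The bound for members of $A$ is symmetric.

Suppose $\eta>0.007$. Up to permutation and reflection, it is attained at $(i,j,t)=(1,2,a)$. By association, the orthants of the type $(a,a,0.558)$ have measures at least $0.558(a^2+\eta)$ and $0.442((1-a)^2+\eta)$. Both exceed $0.127$.

In either case, a lower set and an upper set form a pair of depth at least $0.127=1.016/8$. For general $k$, take such a pair on each of $\lfloor k/3\rfloor$ disjoint triples of coordinates, and split each remaining coordinate at $1/2$. By association, the Cartesian products form a pair whose depth is at least the product of the depths.
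\end{proof}

\subsection*{Proof of Theorem \ref{thm:shift}}
\begin{proof}
\emph{Step 1 (Part (i)).}
Fix a pair in $(0,1)^k$ of depth at least $1-q$. For independent electorates, take it from Theorem~\ref{thm:exact}(b) for the uniform distribution. For positively associated electorates, take the common pair from the proof of Theorem~\ref{thm:assoc}(i). Given $\mu$, assign each $u$ the preferences of $Q_\mu(u)$. Under the distribution $\nu$ of Lemma~\ref{lem:basic}(iii), this CW-SCP profile has the same vote shares as the original under $\mu$. Let $s(\mu)$ be its stable policy from Lemma~\ref{lem:turn}(iii).

If $Q_{\mu'}\ge Q_\mu$, every strict preference for a higher policy at $u$ is preserved, and so is every upward $\rhd$-step. Each policy below $s(\mu)$ therefore still has such a step out of it, and $s(\mu')\ge s(\mu)$.

\emph{Step 2 (Part (ii)).}
By Theorem~\ref{thm:exact}, some strict profile on a finite menu has an empty core under $\operatorname{Unif}[0,1]^k$. Arrange two copies $X_-,X_+$ of that menu and two new policies in the order $X_-<x<y<X_+$. Keep the rankings within each copy, and complete them as follows.
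\begin{itemize}
\item Rank $x$ above all of $X_-$ if $\theta_1>q$, and below all of it otherwise.
\item Rank all of $X_+$ above $y$ if $\theta_1>1-q$, and below it otherwise.
\item Rank all of $\{y\}\cup X_+$ above all of $X_-\cup\{x\}$ if $\theta_2>1/2$, and below otherwise.
\end{itemize}
This is a strict CW-SCP profile. Let $\mu_\pm$ have density $1\pm\epsilon(2\theta_1-1)$, so that $\mu_+$ is an upward shift of $\mu_-$ in the first marginal. For small $\epsilon>0$, every policy in either copy is still defeated within its copy. Contests between the two halves of the menu are tied at $1/2\le q$. Under $\mu_\pm$, the policies in $X_-$ receive $q\mp\epsilon q(1-q)$ against $x$, and those in $X_+$ receive $q\pm\epsilon q(1-q)$ against $y$. The core is therefore $\{y\}$ under $\mu_-$ and $\{x\}$ under $\mu_+$.
\end{proof}

\end{document}
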